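# Complete Classification and Stability of Exact Symmetron Solutions: Two Mirror Systems of Arbitrary Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all static planar symmetron fields of finite energy for two parallel mirrors of arbitrary, possibly different, densities. No symmetry of the field is assumed, and each mirror may be in either phase. One quantization condition gives all solutions, and a convexity property of this condition gives their exact number. Up to sign there is at most one solution with $n$ nodes for mirrors in the symmetric phase. In general there are at most four, and this bound is attained. Identical mirrors in the broken phase admit solutions that are neither symmetric nor anti-symmetric. We compute the number of unstable modes of every solution and prove that only the nodeless one is stable. For dense mirrors we also find all bounded stable static fields in three dimensions, without a planar ansatz.

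## I. Introduction

Light scalar fields may play a role in cosmic acceleration, provided they are hidden from local tests of gravity. The symmetron [1] is hidden because dense matter restores its $\mathbb Z_2$ symmetry and thereby switches off its coupling. Searches with bouncing neutrons and parallel plates rely on the field profile near one or two mirrors.

The nodeless profile between two plates, and the minimal gap needed to support it, were studied in [2, 3]. Brax and Pitschmann [4] obtained exact solutions for identical mirrors in the symmetric phase. They found a discrete set of symmetric and anti-symmetric profiles, and left three questions open: whether this set is complete, which of its members are stable, and whether the energy always grows with the number of nodes. Pitschmann [5] treated identical mirrors in the broken phase, again assuming definite parity, and with a field of fixed sign inside each mirror. Later work concerns the Casimir force [6], quantum corrections [7] and the chameleon in layered systems [8].

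The same equation describes a condensate in a finite square well, whose stationary states were constructed by Carr, Mahmud and Reinhardt [9]. The limit of infinitely dense mirrors is the classical Chafee–Infante problem [10]. For fronts in piecewise homogeneous media, Knight, Derks, Doelman and Susanto [11] showed that zero modes occur at turning points of the curve relating the width of a layer to its first integral. The number of such turning points has to be found model by model.

Here we answer the three questions of [4] for all mirror densities, equal or not. The key is an integral formula for the extrapolation length of a mirror, Eq. (11), which allows at most one turning point in each family of solutions. The resulting count is exact. It includes families absent from [4, 5] and corrects the spectrum reported in [5]. The energy ordering expected in [4] holds for mirrors in the symmetric phase, but can fail in the broken phase.

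Section II fixes the notation and section III treats one mirror. Sections IV and V derive and count the two mirror solutions. Their stability and energies are discussed in section VI, and section VII removes the planar ansatz. An example and the induced pressure follow in sections VIII and IX, and we conclude in section X. The Appendix treats the domain wall of section VII.

## II. Background

The effective potential is

$$V_{\rm eff}(\phi)=\frac12\Big(\frac{\rho}{M^2}-\mu^2\Big)\phi^2+\frac\lambda4\phi^4 .$$

Two semi-infinite mirrors of densities $\rho_1\le\rho_2$ enclose a gap of width $2d$. The gap has density $\rho_V<\min(\rho_1,M^2\mu^2)$. We set $\mu_V^2=\mu^2-\rho_V/M^2$, measure lengths in units of $1/\mu_V$, and write $u=\sqrt\lambda\,\phi/\mu_V$ and $L=2\mu_Vd$. Static planar fields are $C^1$ solutions of

$$u''=\big(u^2-a(z)\big)u,\qquad a(z)=\begin{cases}a_1,&z<0,\\ 1,&0<z<L,\\ a_2,&z>L,\end{cases}\tag{1}$$

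where $a_j=(\mu^2-\rho_j/M^2)/\mu_V^2$, so that $a_2\le a_1<1$. Mirror $j$ is in the "symmetric phase" if $a_j\le0$ and in the "broken symmetry phase" if $a_j>0$. We abbreviate

$$\delta_j=1-a_j,\qquad c_j=1-\max(a_j,0)^2,\qquad m_j=\sqrt{-a_j}\quad(a_j\le0).$$

The energy per area, in units of $\mu_V^3/\lambda$, is

$$E[u]=\int dz\,\Big[\tfrac12u'^2+\tfrac14(u^2-a)^2-\tfrac14\min(a,0)^2\Big].\tag{2}$$

By a *solution* we mean a solution $u\not\equiv0$ of (1) with finite energy. It tends to a minimum of the potential in each mirror. We count $u$ and $-u$ as one solution.

In the gap the quantity

$$p=(1-u^2)^2-2u'^2\tag{3}$$

is constant. For $0<p<1$ and $|u|<1$ the field is a translate of

$$U(z;p)=k\,\mathrm{sn}(\omega z,\ell),\qquad k^2=1-\sqrt p,\quad \omega^2=\frac{1+\sqrt p}{2},\quad \ell=\frac{k}{\sqrt2\,\omega}.\tag{4}$$

Its slope at a zero is $\pm v$, with $v=\sqrt{(1-p)/2}$. Consecutive zeros are separated by

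$$T(p)=2\sqrt2\int_0^{\pi/2}\frac{d\theta}{\sqrt{\cos^2\theta+\sqrt p\,(1+\sin^2\theta)}}.\tag{5}$$

The radicand is increasing and concave in $p$. Hence

$$T'<0,\qquad T''>0,\qquad T(0^+)=\infty,\qquad T(1)=\pi.\tag{6}$$

Primes on functions of $p$ denote $d/dp$.

We also need Jacobi's identity. If $\psi''=q\psi$ and $\psi$ has no zero on $[\alpha,\beta]$, then

$$\int_\alpha^\beta\big(f'^2+qf^2\big)dz=\Big[\frac{\psi'}{\psi}f^2\Big]_\alpha^\beta+\int_\alpha^\beta\psi^2\big[(f/\psi)'\big]^2dz.\tag{7}$$

## III. 1 Mirror

We consider a mirror filling $z<0$ and drop the index $j$. The overall sign is chosen so that $u>0$ deep inside the mirror. The surface value is $s=u(0)$.

### A. "Symmetric Phase"

For $a\le0$ the first integral and the condition $u\to0$ give $u'=F(u)$, with $F(u)=u\sqrt{u^2/2-a}$. Any $s>0$ is allowed, and

$$u_M(z;s)=\frac{s}{\cosh mz-\sqrt{1+s^2/(2m^2)}\,\sinh mz}.\tag{8}$$

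The case $m=0$ is understood as a limit.

### B. "Broken Symmetry Phase"

For $a>0$ the condition $u\to\sqrt a$ gives $u'=F(u)$, with $F(u)=(u^2-a)/\sqrt2$. Any $s>-\sqrt a$ is allowed, and

$$u_M(z;s)=\sqrt a\,\frac{s-\sqrt a\,\tau}{\sqrt a-s\,\tau},\qquad \tau=\tanh\big(\sqrt{a/2}\,z\big).\tag{9}$$

For $s<0$ this profile has exactly one node inside the mirror. For $s\ge0$ it has none.

### C. Boundary Conditions

Inserting $u=s$ and $u'=F(s)$ into (3) gives, in both phases,

$$p=c-2\delta s^2,\qquad\text{that is}\qquad s=\varepsilon\sqrt{\frac{c-p}{2\delta}}.\tag{10}$$

We put $\varepsilon=+1$ for $s\ge0$ and $\varepsilon=-1$ for $s<0$. Because $s>-\sqrt a$, the sign $\varepsilon=-1$ is possible exactly when $a>0$ and $\delta^2<p<c$.

For an isolated mirror $p=0$, and we recover the known profile $u=\tanh(z/\sqrt2+\tanh^{-1}s)$ for $z>0$ [4, 5]. A second mirror requires general $p$.

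Let $0<p<1$ and $p\le c$. Let $w(z;s)$ solve the gap equation on the whole line with $w(0)=s$ and $w'(0)=F(s)$. Since $s^2<c/(2\delta)<1$, it is a translate of $U$. For $s\ge0$ we define the *extrapolation length* $J\in(0,T]$ as the distance from the surface to the nearest zero of $w$ in $z<0$.

To compute $J$, we vary $a$ at fixed $p$. The point $(s,F(s))$ then moves continuously along one fixed closed orbit, and $J\to0$ as $a\to-\infty$. From $s=U(J;p)$ we have $\partial_aJ=\partial_as/F(s)$. Equation (10) yields

$$a<0:\qquad \partial_as=\frac{s}{2\delta},\qquad F(s)=s\sqrt{\frac{(1-2a)^2-p}{4\delta}},$$

$$a>0:\qquad \partial_as=\frac{\delta^2-p}{4\delta^2s},\qquad F(s)=\frac{\delta^2-p}{2\sqrt2\,\delta}.$$

The factor $\delta^2-p$ cancels in the ratio. Since $J$ is continuous, we may integrate across the isolated point where this factor vanishes.

### D. Final Solution

We obtain

$$J(a,p)=\int_{-\infty}^{a}\frac{d\alpha}{\sqrt{(1-\alpha)\,\big(b(\alpha)-p\big)}},\qquad b(\alpha)=\begin{cases}(1-2\alpha)^2,&\alpha\le0,\\ 1-\alpha^2,&\alpha\ge0.\end{cases}\tag{11}$$

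The integrand is positive, increasing and convex in $p$. With $J_j(p)=J(a_j,p)$, this gives

$$J_j,\ J_j',\ J_j''>0,\qquad\text{and the same for }J_1-J_2\text{ if }a_1>a_2.\tag{12}$$

Moreover, $J$ stays finite as $p\to0$, and it takes the following special values.

- For $a\le0$, the integral gives $J(a,1)=\pi/2-\arctan m$.
- For $a>0$, we have $J=T/2$ at $p=\delta^2$, where $F(s)=0$.
- For $a>0$, we have $J=T$ at $p=c$, where $s=0$. By (11), $J'\to+\infty$ as $p\uparrow c$.

For $s\ge0$ the first zero of $w$ in $z\ge0$ lies at $g=T-J$. In the broken phase $F$ is even, so that $w(z;s)=-w(-z;-s)$ for $|s|<\sqrt a$. Hence, for either sign of $s$,

$$w(z;s)=-U(z-z_1;p),\qquad z_1=\varepsilon\,g(p),\qquad g=T-J,\qquad g'<0,\tag{13}$$

and $w$ has no zero strictly between $0$ and $z_1$.

## IV. 2 Mirrors: General Solution

### A. Boundary Conditions

Section III applies to the second mirror after the reflection $z\to L-z$ and, if necessary, a change of sign. A solution therefore determines two surface values $s_1,s_2$, which obey (10) with a common $p$.

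We first show that $0<p<1$. By (10), $p\le c_1\le1$, and $p=1$ forces $u\equiv0$. Suppose that $p\le0$. Then $s_j^2\ge c_j/(2\delta_j)>\max(a_j,0)$, so $s_j>0$ and $F_j(s_j)>0$. Thus $|u|$ increases on entering the gap from either side, and has an interior maximum. At this maximum (3) gives $p=0$ and $u^2=1$. But then $u$ is constant in the gap, which is a contradiction.

By (13), the gap field, continued periodically, vanishes at $\varepsilon_1g_1$ and at $L-\varepsilon_2g_2$. These points differ by a multiple of $T$, so that

$$L=L_n^{\varepsilon_1\varepsilon_2}(p):=\varepsilon_1g_1+\varepsilon_2g_2+(n-1)T\tag{14}$$

for some integer $n$. Conversely, suppose that (14) holds. Then the continuations from the two mirrors have the same $p$ and share a zero. They agree up to a sign and define a solution.

The integer $n$ is the number of nodes on the whole line. To see this, let $\nu_j=(1-\varepsilon_j)/2$ be the number of nodes inside mirror $j$, and put $\nu=\nu_1+\nu_2$. Label the zeros of the continued gap field by $z_i=z_1+(i-1)T$. The first one in $z\ge0$ has index $1+\nu_1$, and the last one in $z\le L$ has index $n-\nu_2$. The closed gap thus contains $n-\nu\ge0$ nodes, and the total is $n$.

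### B. Final Solution

**Result 1.** *The solutions with $n$ nodes correspond one to one to the triples $(p,\varepsilon_1,\varepsilon_2)$ that satisfy (14). Here $0<p<1$ and $p\le c_1$, while $\varepsilon_j=-1$ requires $a_j>0$ and $\delta_j^2<p<c_j$. With $s_j$ given by (10), the field is*

$$u(z)=\begin{cases}u_{M,1}(z;s_1),&z\le0,\\ -U(z-\varepsilon_1g_1;p),&0\le z\le L,\\ (-1)^n\,u_{M,2}(L-z;s_2),&z\ge L.\end{cases}\tag{15}$$

## V. 2 Mirrors: Number of Solutions

### A. Arbitrary Densities

Written out, the four functions in (14) are

$$\begin{aligned}L_n^{++}&=(n+1)T-J_1-J_2,& L_n^{-+}&=(n-1)T+(J_1-J_2),\\ L_n^{+-}&=(n-1)T-(J_1-J_2),& L_n^{--}&=(n-3)T+J_1+J_2.\end{aligned}\tag{16}$$

Their shapes follow directly from (6) and (12), and are listed in Table I. The function $L_1^{+-}$ is never positive and gives no solution. The same is true of $L_1^{-+}$ if $a_1=a_2$.

| $\varepsilon_1\varepsilon_2$ | $n$ | Shape of $L_n(p)$ | Unstable modes |
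|---|---|---|---|
| $++$ | $\ge0$ | decreasing | $n$ |
| $+-$ | $\ge2$ | decreasing | $n-1$ |
| $-+$ | $1$ (for $a_1>a_2$) | increasing | $1$ |
| $-+$ | $\ge2$ | strictly convex | $n-1$ on the falling part, $n$ on the rising part |
| $--$ | $2$ | increasing | $1$ |
| $--$ | $\ge3$ | strictly convex | $n-2$ on the falling part, $n-1$ on the rising part |

*Table I. All families of solutions. Monotonicity is strict, with non-zero slope. The last column is derived in section VI, where its one exceptional point is also given.*

Each family consists of at most two monotone pieces. A piece gives exactly one solution if $L$ lies in its range, and none otherwise.

If $a_1\le0$, only the $++$ family occurs. It decreases from $\infty$ to

$$L_n^*=n\pi+\arctan m_1+\arctan m_2.\tag{17}$$

If $a_1>0$, the $++$ family decreases from $\infty$ to $nT(c_1)-J_2(c_1)$, and this value is included. It is negative for $n=0$, so a nodeless solution exists for every $L$.

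For $a_1>0$ we have $g_1(c_1)=0$. Hence $L_n^{++}$ and $L_n^{-+}$ take the same value $\Lambda$ at $p=c_1$.

- If $L<\Lambda$, the first has no root and the second has at most two.
- If $L\ge\Lambda$, each has at most one root. Indeed, a strictly convex function with two roots below $c_1$ exceeds $L$ at $c_1$.

The same argument applies to the pair $L_n^{+-}$, $L_n^{--}$ when these occur. There are thus at most four solutions with $n$ nodes.

### B. Identical Mirrors in the "Broken Symmetry Phase"

Let $a_1=a_2=a>0$, and define

$$T_-=T(1-a^2)\;<\;T_+=T\big((1-a)^2\big).$$

The $++$ solution exists exactly for $L\ge(n-1)T_-$ and has parity $(-1)^n$.

For the mixed signs, (16) reduces to $L=(n-1)T(p)$. There is one such solution, together with its mirror image, exactly when

$$(n-1)T_-<L<(n-1)T_+,\qquad n\ge2.\tag{18}$$

These solutions have a node in one mirror only, so they are neither symmetric nor anti-symmetric.

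The $--$ solutions have parity $(-1)^n$. Their function $L_n^{--}$ runs from $(n-2)T_+$ to $(n-1)T_-$ and ends with slope $+\infty$. Let $\Lambda_n$ be its minimum on the closed interval, so that $\Lambda_2=0$. The roots are as follows.

- There is one on the rising part for $\Lambda_n<L<(n-1)T_-$.
- There is one on the falling part for $\Lambda_n<L<(n-2)T_+$.
- There is a double root at $L=\Lambda_n$, provided $\Lambda_n<(n-2)T_+$.

In particular, the window $(n-1)T_-<L<(n-2)T_+$ is non-empty for large $n$. It contains exactly four solutions with $n$ nodes.

### C. Final Result

**Result 2.**

*(i) Let both mirrors be in the symmetric phase. There is exactly one solution with $n$ nodes if $L>L_n^*$, and none otherwise. For identical mirrors it has parity $(-1)^n$, so the solutions of [4] are complete.*

*(ii) For arbitrary densities the solutions are counted by Table I. There are at most four with $n$ nodes, and this bound is attained. If $a_1>0$, there is exactly one nodeless solution for every $L>0$.*

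*(iii) Let the mirrors be identical and in the broken phase. For every $L>0$ there is exactly one solution of definite parity for each of $n=0,1,2$. Solutions without definite parity exist exactly in the windows (18).*

## VI. Discussion of the 2 Mirror Solutions

Small planar perturbations obey $\ddot f=f''-(3u^2-a)f$. The essential spectrum of $-\partial_z^2+3u^2-a$ is non-negative. The number $I$ of exponentially growing modes is therefore the number of negative directions of

$$Q[f]=\int dz\,\big[f'^2+(3u^2-a)f^2\big].\tag{19}$$

### A. Ground State

Let $u_0>0$ be the nodeless solution. We use the factorization of Lassoued and Mironescu [12]. Writing $u=u_0y$ and integrating by parts gives

$$E[u]-E[u_0]=\int dz\,\Big[\tfrac12u_0^2\,y'^2+\tfrac14u_0^4\,(1-y^2)^2\Big].\tag{20}$$

The boundary term $u_0'(u^2-u_0^2)/(2u_0)$ vanishes at infinity for every $u$ of finite energy. Thus $\pm u_0$ are the only global minima of $E$. In the same way,

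$$Q[f]=\int dz\,\Big(u_0^2\big[(f/u_0)'\big]^2+2u_0^2f^2\Big)>0\qquad(f\ne0).\tag{21}$$

### B. Unstable Modes

For $n\ge1$ we reduce $Q$ to a form in $n$ variables. The reduction rests on one observation. Suppose that the solution $\psi$ of the linearized equation obeying the boundary condition has no zero on an end interval. By (7), removing or adding this interval changes the form only by a positive definite direct summand, provided the boundary coefficient $\psi'/\psi$ is taken at the new end. The numbers of negative directions and of zero modes are unchanged.

*Removing the mirrors.* In the first mirror take $\psi=\partial_su_M$. It obeys $\psi'=F'(u)\psi$, so it is positive, and it is square integrable. The mirror may therefore be replaced by the boundary term $F'(s)f(0)^2$. The second mirror is treated in the same way.

*Moving the ends to $z_1$ and $z_n$.* Now take $\psi=\partial_sw$. It solves the linearized gap equation and has the same data $(1,F'(s))$ at $z=0$. We claim that it has no zero on the closed interval between $0$ and $z_1$.

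For $s>0$, the Wronskian $w\psi'-w'\psi$ starts at $sF'(s)-F(s)$, which is positive in both phases. Its derivative is $2w^3\psi$. It is therefore still positive at a first zero of $\psi$ in $(0,z_1]$. But there it equals $w\psi'\le0$, a contradiction. For $s<0$ the claim follows from $\psi(z;s)=\psi(-z;-s)$.

We may thus replace $[0,L]$ by $[z_1,z_n]$, with potential $3w^2-1$. Intervals outside the gap are added first, and those inside are removed afterwards.

Differentiating (13) with respect to $s$, and using $v'=-1/(4v)$, gives

$$\psi(z_1)=v\,\varepsilon_1g_1'\,\frac{dp}{ds},\qquad \psi'(z_1)=\frac1{4v}\,\frac{dp}{ds}.$$

The boundary term at $z_1$ is therefore $f(z_1)^2/(4v^2\varepsilon_1g_1')$. The one at $z_n$ is $f(z_n)^2/(4v^2\varepsilon_2g_2')$.

*Intervals between zeros.* On $[z_i,z_{i+1}]$ the form is positive on functions vanishing at both ends, by (21) with $|w|$ in place of $u_0$. The orthogonal complement of these functions consists of the solutions of the linearized equation,

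$$f=\alpha\,\partial_zU+\beta\,\partial_pU,$$

with argument $z-z_i$. Differentiating $U(T;p)=0$ and $\partial_zU(T;p)=-v$ with respect to $p$, we find

$$f(z_i)=\alpha v,\quad f'(z_i)=\beta v',\qquad f(z_{i+1})=-\alpha v+\beta vT',\quad f'(z_{i+1})=-\beta v'.$$

The contribution of the interval is

$$\big[ff'\big]_{z_i}^{z_{i+1}}=\frac{\beta^2T'}{4}=\frac{\big(f(z_i)+f(z_{i+1})\big)^2}{4v^2T'}.$$

*The reduced form.* Put $\xi_i=(-1)^if(z_i)$ for $1\le i\le n$. Set $\xi_0=\xi_{n+1}=0$ and $\eta_i=\xi_{i+1}-\xi_i$. Collecting all terms gives

$$4v^2Q_{\rm red}=\sum_{i=0}^n\frac{\eta_i^2}{r_i}\qquad\text{on the hyperplane}\qquad\sum_{i=0}^n\eta_i=0.\tag{22}$$

Here $r_0=\varepsilon_1g_1'$, $r_n=\varepsilon_2g_2'$, and all other $r_i$ equal $T'$.

Without the constraint, this form has $n+1-\nu$ negative directions and $\nu$ positive ones. With respect to the form, the orthogonal complement of the hyperplane is spanned by $(r_0,\dots,r_n)$. On this vector the form takes the value $\sum_ir_i$, which by (14) equals $L_n'(p)$. Consequently

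$$I=\begin{cases}n-\nu,&L_n'(p)\le0,\\ n-\nu+1,&L_n'(p)>0.\end{cases}\tag{23}$$

A zero mode occurs exactly when $L_n'(p)=0$, in agreement with the criterion of [11].

It remains to treat a node lying on a surface. Then $s_1=0$, and the first boundary term vanishes because $F'(0)=0$.

- If $a_1>a_2$, the variables $\eta_1,\dots,\eta_n$ are free and $I=n-\nu$. This agrees with (23), since $L_n'=-\infty$.
- If $a_1=a_2$, both boundary terms vanish, and $L=(n-1)T_-$ with $n\ge2$. At this exceptional point, where the asymmetric pair branches off, $I=n-1$ and there is one zero mode.

This proves the last column of Table I. In particular, $I\ge1$ whenever $n\ge1$.

### C. Energies

By the first integrals, the energy density equals $u'^2$ in the mirrors and $u'^2+p/4$ in the gap. Hence $E=S+pL/4$, where $S=\int u'\,du$ is taken along the solution.

Within one family, $S$ is a function of $p$. The motion of the surface points does not contribute to $S'$, because $u'$ is continuous there. In the gap, $\partial_pu'=-1/(4u')$ at fixed $u$. We obtain

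$$S'(p)=-\frac{L_n(p)}{4},\qquad\text{and hence}\qquad\frac{dE}{dL}=\frac p4.\tag{24}$$

Consider two consecutive $++$ solutions at the same $L$, with parameters $p_n$ and $p_{n+1}$. Since $L_{n+1}=L_n+T$ and both functions decrease, $p_n<p_{n+1}$. At equal $p$, one more node adds to $S$ the amount

$$A(p)=\int_{-k}^kdu\,\sqrt{\frac{(1-u^2)^2-p}{2}}>0,\qquad A'=-\frac T4.$$

The function $S_{n+1}(p)+pL/4$ equals $E_n+A(p_n)$ at $p_n$, and $E_{n+1}$ at $p_{n+1}$. In between, its derivative $(L-L_{n+1})/4$ lies strictly between $-T/4$ and $0$. Therefore

$$0<A(p_{n+1})<E_{n+1}-E_n<A(p_n).\tag{25}$$

This ordering does not extend to all solutions in the broken phase. Take identical mirrors with $0<a\le2/5$, and let $L=(n-2)T_+$. The $++$ solution with $n-2$ nodes then has $p=\delta^2$.

As $p\downarrow\delta^2$, the $--$ solution with $n$ nodes approaches this profile, with one extra wall receding into each mirror. Its energy tends to $E_{n-2}+2\sigma$, where

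$$\sigma=\int_{-\sqrt a}^{\sqrt a}\frac{a-u^2}{\sqrt2}\,du.$$

On the other hand,

$$A(\delta^2)=\int_{-\sqrt a}^{\sqrt a}du\,\sqrt{\frac{(a-u^2)(2-a-u^2)}{2}}>2\sigma,$$

because $2-a-u^2>4(a-u^2)$ for $u\ne0$. The $++$ solution with $n-1$ nodes obeys $nT(p_{n-1})-2J=(n-2)T_+$ with $p_{n-1}>\delta^2$, so that $p_{n-1}\to\delta^2$ as $n\to\infty$. For large $n$, (25) then gives $E_{n-1}>E_{n-2}+2\sigma$. By continuity, at suitable nearby separations a solution with $n$ nodes has lower energy than one with $n-1$ nodes.

### D. Final Result

**Result 3.** *For all densities and separations, every solution with a node is linearly unstable. The number of unstable modes is given by (23), apart from the exceptional point above. The nodeless solution, whenever it exists, is linearly stable and is the unique global minimum of the energy. For mirrors in the symmetric phase, the solution with $n$ nodes has exactly $n$ unstable modes, and $E_0<E_1<\cdots$. For mirrors in the broken phase the energy need not increase with the number of nodes.*

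## VII. 2 Mirrors: Stable Fields in Three Dimensions

A stable field might also vary along the mirrors. Domain walls in cavities have indeed been studied numerically [13]. We now take $a_1,a_2<0$ and consider any bounded solution of

$$\Delta u=\big(u^2-a(z)\big)u\qquad\text{in }\mathbb R^3.$$

We call it *stable* if $\int\big[|\nabla f|^2+(3u^2-a)f^2\big]\ge0$ for all smooth $f$ of compact support.

We use two published results.

- **(A)** For a bounded potential $q$, the operator $-\Delta+q$ is non-negative if and only if $\Delta h=qh$ has a positive solution [14].
- **(B)** Let $h>0$ be locally bounded, and let $\zeta\in H^1_{\rm loc}$ satisfy $\nabla\cdot(h^2\nabla\zeta)=0$. If $\int_{B_R}(h\zeta)^2\le CR^2$ for all $R>1$, then $\zeta$ is constant [15].

The reduction to one lateral variable by these means is standard in De Giorgi type problems; see [16] for cylinders of bounded cross-section. The new input is Result 3, which identifies the possible limits.

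Inside mirror $j$ we have $\Delta|u|\ge m_j^2|u|$. By the maximum principle and interior estimates, $u$ and $\nabla u$ decay exponentially with depth, uniformly in $x$ and $y$. Thus $\int_{B_R}|\nabla u|^2\le CR^2$.

Let $u$ be stable, and let $h$ be the positive solution of the linearized equation provided by (A). Since $a$ depends only on $z$, both $\partial_xu$ and $\partial_yu$ solve the same equation. By (B), the ratios $\partial_xu/h$ and $\partial_yu/h$ are constant. After a rotation about the $z$-axis, $u$ is therefore either planar or of the form $\Phi(x,z)$ with $\partial_x\Phi>0$.

Suppose first that $u$ is planar. Test functions with a wide lateral cutoff show that $I=0$. By Result 3, $u$ is either $\pm u_0$ or zero. For $u=0$ the operator $-\partial_z^2-a$ is a square well, which is non-negative exactly for $L\le L_0^*$. In this range $u_0$ does not exist.

In the second case, the limits of $\Phi$ as $x\to\pm\infty$ are two distinct planar fields. They are stable, being locally uniform limits of stable fields. Hence $L>L_0^*$ and the limits are $\pm u_0$. The Appendix shows that such a wall exists, is stable, and is unique up to translation.

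**Result 4.** *Let $\rho_1,\rho_2>M^2\mu^2$. For $L\le L_0^*$ the only bounded stable static field in three dimensions is $u=0$. For $L>L_0^*$ these fields are exactly $\pm u_0(z)$ and one straight domain wall perpendicular to the mirrors, with its lateral translations and rotations. The wall joins $-u_0$ to $u_0$ monotonically.*

## VIII. A Particular Example

The example of [4] has $L\simeq9.63$. Its quoted one mirror surface value $0.214967$ corresponds by (10) to $\delta\simeq10.82$, that is $m\simeq3.13$. The thresholds (17) for $n=0,1,2,3$ are then approximately

$$2.52,\qquad5.67,\qquad8.81,\qquad11.95.$$

There are thus exactly three solutions, which proves that the list in [4] is complete. They have $0$, $1$ and $2$ unstable modes.

As a check by hand, the amplitude $k=0.451367$ quoted there for two nodes gives $T\simeq3.415$ and $J\simeq0.309$. Hence $3T-2J\simeq9.63$, as (16) requires.

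The example in the arXiv version of [5] concerns identical mirrors in the broken phase. Six solutions are reported there as the full spectrum, and none has one or two nodes. By Result 2(iii), an anti-symmetric solution with one node and a symmetric solution with two nodes exist at every separation. That spectrum is therefore incomplete.

## IX. Symmetron Induced Pressure

Consider thick plates surrounded by the same residual gas, as in the CANNEX experiment. By (24), the pressure on a plate is

$$P=-\frac{\mu_V^4}{4\lambda}\,p.\tag{26}$$

It is attractive for every solution. By Result 3 only the nodeless solution is stable. The stable planar pressure is therefore given by the unique root of

$$T(p)-J(a_1,p)-J(a_2,p)=2\mu_Vd.\tag{27}$$

If both plates are in the symmetric phase and $L\le L_0^*$, there is no root. The field then vanishes and $p=1$.

Equation (27) extends the pressure formulas of [5, 6] to unequal plates in any combination of phases. Its left-hand side decreases in $p$ and in each $a_j$. Whenever the field is non-zero, the attraction therefore decreases strictly with the separation and increases strictly with the density of either plate.

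## X. Conclusion

We have classified the static planar symmetron fields of finite energy for two mirrors of arbitrary densities. For mirrors in the symmetric phase, the solutions of Brax and Pitschmann are complete and ordered in energy. In the broken phase there are further solutions, with nodes inside the mirrors and sometimes without parity, and the energy ordering can fail. In all cases only the nodeless solution is stable, so the stable planar prediction for an experiment is unique. For dense mirrors, the only other stable field in three dimensions is a single straight wall.

These results concern the classical field and homogeneous, semi-infinite mirrors. We have not treated mirrors of finite thickness, nor the three-dimensional problem when a mirror has $\rho_j\le M^2\mu^2$.

## Appendix: The Domain Wall

Throughout, $a_1,a_2<0$ and $L>L_0^*$. We use monotone iteration [17] and the sliding method [18].

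**Existence.** Choose $\beta\ge3+|a_2|$, so that $(\beta+a-u^2)u$ is non-decreasing for $0\le u\le1$. On the half-plane $x>0$, start from $\Phi_0=u_0(z)$ and define bounded functions by

$$(\beta-\Delta)\Phi_{i+1}=(\beta+a-\Phi_i^2)\Phi_i,\qquad\Phi_{i+1}(0,z)=0.$$

By the maximum principle and induction, the $\Phi_i$ are non-negative and decrease with $i$. Applied to $\Phi_i(x+t,z)-\Phi_i(x,z)$ with $t>0$, the same argument shows that they are non-decreasing in $x$.

Let $-2\kappa^2<0$ be the lowest eigenvalue of $-\partial_z^2-a$, with eigenfunction $\chi>0$. Consider the function equal to $\eta\,\chi(z)\sin\kappa x$ for $0<x<\pi/\kappa$, and zero beyond. For small $\eta>0$ it is a subsolution. It also lies below $u_0$, because $\chi$ decays faster than $u_0$. It therefore lies below every $\Phi_i$.

The limit $\Phi$ is thus a non-zero solution, which we extend oddly in $x$. By the strong maximum principle $\partial_x\Phi>0$. This is a positive solution of the linearized equation, so $\Phi$ is stable by (A). By section VII its limits are $\pm u_0$.

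**Uniqueness.** Let $\Phi$ and $\tilde\Phi$ be two increasing walls. Both lie strictly between $-u_0$ and $u_0$, and they approach these limits uniformly in $z$. Put $\tilde\Phi_t=\tilde\Phi(x+t,z)$ and $D_t=\tilde\Phi_t-\Phi$. Then

$$\Delta D_t=q_tD_t,\qquad q_t=\tilde\Phi_t^2+\tilde\Phi_t\Phi+\Phi^2-a.$$

Let $\gamma$ be the bottom of the spectrum of $-\partial_z^2+3u_0^2-a$. It is positive by (21), since the essential spectrum starts at $m_1^2>0$.

Fix $t_0$. There is a closed rectangle $\mathcal K$ such that, for all $t\ge t_0$,

$$q_t\ge3u_0^2-a-\gamma/2\qquad\text{at all points outside }\mathcal K\text{ where }D_t<0.$$

For large $|z|$ this holds because $u_0$ is small and $q_t\ge-a$. For large negative $x$ it follows from $-u_0<\tilde\Phi_t<\Phi$. For large positive $x$ it follows from $\tilde\Phi_{t_0}\le\tilde\Phi_t<\Phi<u_0$.

Suppose that $D_t\ge0$ on $\mathcal K$, and let $D^-=\max(-D_t,0)$. Multiply the equation by $\vartheta(x/R)^2D^-$, where $\vartheta$ is a smooth cutoff equal to one near the origin. Integration gives

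$$\frac\gamma2\int(\vartheta D^-)^2\le\int\big|\partial_x[\vartheta(x/R)]\big|^2(D^-)^2=O(1/R).$$

Hence $D^-=0$. For $t\ge t_0$, non-negativity on $\mathcal K$ thus implies non-negativity everywhere.

For large $t$ we have $D_t>0$ on $\mathcal K$, and so $D_t\ge0$ everywhere. This fails as $t\to-\infty$, so there is a smallest $t_*$ with $D_{t_*}\ge0$. If $D_{t_*}\not\equiv0$, the strong maximum principle gives $D_{t_*}>0$. Choose $\mathcal K$ for $t_0=t_*-1$. Then $D_t>0$ on $\mathcal K$ for $t$ slightly below $t_*$, which contradicts the minimality of $t_*$. Therefore $\tilde\Phi(x+t_*,z)=\Phi(x,z)$.
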